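# ON THE FALSE DISCOVERY RATE UNDER A MIXTURE MODEL WITH ARBITRARY CORRELATION

Claude

*Autonomous unpublished manuscript*

The Benjamini–Hochberg (BH) procedure was long expected to control the false discovery rate (FDR) for two-sided tests of normal means under any correlation. Recent counterexamples show that its FDR can exceed the nominal level $\alpha$ by a factor that is unbounded as $\alpha\to0$. We prove that the expectation is nevertheless correct at small levels in the mixture model. If each mean is zero with probability $\pi_0$ and is otherwise drawn from a symmetric distribution with regular tails, such as any scale mixture of centered normals, then the FDR is at most $\{\pi_0+o(1)\}\alpha$. This holds uniformly in the number of tests, the correlation matrix and $\pi_0$. For $\pi_0<1$, the unmodified procedure therefore controls the FDR and every $k$-FDR at all levels below a cutoff that depends on neither the number of tests nor their correlation. We obtain the same bound for arbitrary means after a vanishingly small random perturbation of the nonzero ones. We also show that symmetry cannot be omitted from the first result.

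**1. Introduction.** Let $X=\theta+Z$, where $Z\sim N_n(0,\Sigma)$ and $\Sigma$ is a correlation matrix, possibly singular. We test the hypotheses $\theta_i=0$ using the two-sided $p$-values $p_i=2\bar\Phi(|X_i|)$, where $\bar\Phi$ is the standard normal survival function. If a procedure makes $R$ rejections, $V$ of them false, its false discovery proportion is $\mathrm{FDP}=V/(R\vee1)$. The FDR [2] and its generalization by Sarkar [14] are

$$\mathrm{FDR}=E(\mathrm{FDP}),\qquad k\text{-FDR}=E\{\mathrm{FDP}\cdot I(V\ge k)\}\le \mathrm{FDR}.\tag{1.1}$$

The BH procedure is the stepup procedure with critical values $i\alpha/n$. Under independence its FDR is $\alpha n_0/n$, where $n_0$ is the number of true null hypotheses. This value remains an upper bound under positive regression dependence [3, 13], a condition that two-sided normal $p$-values need not satisfy.

Sarkar and Guo [15] studied both error rates under the mixture model of Storey [19], with independent $p$-values. They closed by examining through simulation what survives for correlated two-sided normal tests. For the BH procedure, the prevailing belief was that control survives any correlation [1, 12].

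Dobriban [5] disproved this, and Lei [9] constructed means and correlations with an FDR of order $\alpha\sqrt{\log(1/\alpha)}$. In the other direction, Wei [22] proved a general upper bound of order $\alpha\log(1/\alpha)$, and the bound $e\alpha$ when all null hypotheses are true. Other positive results restrict the problem. They assume weak dependence with $n\to\infty$ [20], or decaying correlations [16], or the global null with a fixed dimension or sparse dependence [23]. Alternatively, the procedure can be modified using knowledge of $\Sigma$ [7]. Sun [21] examines the tolerance of the BH procedure to correlation through a covariance identity.

The counterexamples choose the means and the correlation together. In the mixture model the means are drawn independently of the noise, and we show that this restores control under a mild condition on their distribution. No condition is placed on $\Sigma$ or $n$. As far as we know, the best bound previously available in this generality was of order $\alpha\log(1/\alpha)$. Ours is $\{\pi_0+o(1)\}\alpha$, which is the value under independence.

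Section 2 gives the result for the mixture model, and Section 3 treats arbitrary means with a random perturbation. Section 4 shows that symmetry is needed and that the BH critical values cannot be enlarged, even for the $k$-FDR. Section 5 contains concluding remarks. The proofs are in the Appendix.

**2. The FDR under a mixture model with correlated statistics.** Write $\mathrm{FDR}(\theta,\Sigma)$ for the FDR of the level-$\alpha$ BH procedure at a fixed mean vector $\theta$.

*Mixture model*: The $\theta_i$ are i.i.d. and independent of $Z$. Each is zero with probability $\pi_0$ and has distribution $G$ with probability $\pi_1=1-\pi_0$.

We call $G$ *regular* if it is symmetric about zero, has no atom at zero, its tail $\bar G(z)=G([z,\infty))$ is positive for all $z$, and for some constants $z_0$ and $C_0\ge1$,

$$\log\bar G(z)+C_0z^2/2\quad\text{is convex on }(z_0,\infty).\tag{2.1}$$

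Condition (2.1) says that the hazard rate of $G$ does not increase faster than that of some normal distribution.

THEOREM 2.1. *Let $G$ be regular. There is a function $\varepsilon_G(\alpha)$, tending to zero as $\alpha\to0$, such that for every $n$, every correlation matrix $\Sigma$ and every $\pi_0\in[0,1]$,*

$$E\Big\{\mathrm{FDR}(\theta,\Sigma)-\frac{n_0}{n}\alpha\Big\}_+\le\alpha\,\varepsilon_G(\alpha).\tag{2.2}$$

*In particular, the FDR under the mixture model is at most $\{\pi_0+\varepsilon_G(\alpha)\}\alpha$.*

Since $\Sigma=I$ gives exactly $\pi_0\alpha$, the supremum of $\mathrm{FDR}/\alpha$ over $n$ and $\Sigma$ tends to $\pi_0$. Exact control follows as soon as $\varepsilon_G(\alpha)\le\pi_1$.

COROLLARY 2.1. *For every regular $G$ and every $\pi_0<1$ there is an $\alpha_0>0$ such that, under the mixture model, the BH procedure satisfies*

$$k\text{-FDR}\le\mathrm{FDR}\le\alpha$$

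*for all $\alpha\le\alpha_0$, all $n$ and $k$, and all correlation matrices.*

REMARK 2.1. The following distributions are regular.

(i) Every scale mixture of centered normals. This covers the normal, Laplace, Student and horseshoe distributions and the normal mixtures used in [18]. For $z>0$ we have $\bar\Phi(z)=\pi^{-1}\int_0^{\pi/2}\exp\{-z^2/(2\sin^2u)\}\,du$. Hence $f(x)=\log\bar G(\sqrt x)$ is convex, and the second derivative of $f(z^2)$ is at least $2f'(1)$ for $z\ge1$.

(ii) Every symmetric distribution convolved with $N(0,\sigma^2)$, $\sigma>0$, such as $\frac12N(\mu,\sigma^2)+\frac12N(-\mu,\sigma^2)$. Here $\bar G(z)e^{z^2/(2\sigma^2)}$ is a mixture of log-convex functions.

REMARK 2.2. Because (2.2) bounds a positive part, it also concerns the FDR at fixed means. By Markov's inequality, for each $\Sigma$,

$$\mathrm{FDR}(\theta,\Sigma)\le\{n_0/n+\varepsilon_G(\alpha)^{1/2}\}\alpha$$

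for all $\theta$ outside a set of probability at most $\varepsilon_G(\alpha)^{1/2}$.

**3. Arbitrary means with a small perturbation.** The next result needs neither symmetry nor identical distributions. The set of true null hypotheses and the distributions of the other means may all be chosen with knowledge of $\Sigma$. The condition on the densities is of the type used by Johnstone and Silverman [8].

THEOREM 3.1. *Fix the set of true null hypotheses. Let the remaining $\theta_j$ be independent of each other and of $Z$, with positive densities $g_j$ such that*

$$|\log g_j(x)-\log g_j(y)|\le\{\log(1/\alpha)\}^{1/4}|x-y|\qquad\text{for all }x,y.\tag{3.1}$$

*Then (2.2) holds for all $n$ and $\Sigma$, with $\varepsilon_G$ replaced by a universal function tending to zero as $\alpha\to0$.*

For example, start from any means and any correlation matrix, including those of [5, 9]. Add to each nonzero mean an independent Laplace variable of scale $\{\log(1/\alpha)\}^{-1/4}$. This scale tends to zero, yet with probability tending to one the new means satisfy $\mathrm{FDR}(\theta,\Sigma)\le\{n_0/n+o(1)\}\alpha$. This is a smoothed analysis of the BH procedure, in the sense of Spielman and Teng [17].

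**4. Sharpness.** Theorem 2.1 applies to $G=N(0,5)$. It fails if the effects keep their magnitudes but are all made positive.

THEOREM 4.1. *Let $G$ be the distribution of $|N(0,5)|$, let $0<\pi_0<1$, and let all correlations equal $1/2$. Then, under the mixture model,*

$$\liminf_{\alpha\to0}\ \liminf_{n\to\infty}\frac{\mathrm{FDR}}{\alpha}\ge\frac{298}{273}\,\pi_0.$$

The right-hand side exceeds one when $\pi_0=0.95$.

REMARK 4.1. Under independence, the $k$-FDR permits larger critical values than the FDR [15]. This advantage disappears to first order if control is required for all $\Sigma$ and $\pi_0$. Take $\pi_0=1$ and $n/r$ independent blocks, each consisting of $r\ge k$ identical statistics. A stepup procedure whose $r$th critical value is $\alpha_r$ then has $k\text{-FDR}\ge1-(1-\alpha_r)^{n/r}$. Control therefore requires

$$\alpha_r\le-(r/n)\log(1-\alpha)=\{1+O(\alpha)\}\,r\alpha/n$$

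for every $r\ge k$ dividing $n$. Conversely, Theorem 2.1 shows that for regular $G$ the critical values $\{1-o(1)\}r\alpha/n$ give control for all $\Sigma$ and $\pi_0$.

**5. Concluding remarks.** The usual proof of FDR control under dependence requires that making a null statistic more extreme should not make the rejection threshold stricter. For correlated two-sided tests this fails, because some other statistics are pulled toward zero. With regular random effects, the false null hypotheses lost in this way are few enough to be offset by a very small change of threshold. When the effects are very sparse, the true null hypotheses matter as well. We handle them using Wei's maximal inequality and Gaussian isoperimetry.

We have not obtained a numerical value for $\alpha_0$, so Corollary 2.1 does not certify a particular level such as 0.05. At $\pi_0=1$ we get $\{1+o(1)\}\alpha$, and the exact Simes inequality for two-sided normal tests [22, 23] remains open. Effect distributions with bounded support are not covered.

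## APPENDIX: PROOFS

Throughout, $\ell=\log(1/\alpha)$ and $\alpha$ is sufficiently small. Positive constants $c$ and $C$ depend only on $G$ and may change from line to line. Terms $o(1)$ refer to $\alpha\to0$ with the auxiliary parameters $\gamma$ and $\eta$ fixed. In Sections A.1–A.5 they are uniform in $n$, $\Sigma$ and $\pi_0$.

**A.1. Notation and general results.** Let $\psi(t)=-\log\{2\bar\Phi(t)\}$ for $t\ge0$, and $t_s=\psi^{-1}(s)$. The function $\psi$ is convex and $t\le\psi'(t)\le t+1$, so $t^2/2\le\psi(t)\le t^2$ for $t\ge2$.

As in [20], we regard the threshold as a time parameter. Hypothesis $j$ is *alive at time $s$* if $|X_j|\ge t_s$, that is, if $p_j\le e^{-s}$. Let $N(s)$, $V(s)$ and $N_1(s)$ count all alive hypotheses, the alive nulls and the alive nonnulls. Put

$$r(s)=ne^{-s}/\alpha,\qquad \bar s=\log(n/\alpha),\qquad r_0=\log\ell,\qquad s_0=\bar s-\log r_0,$$

so that $r(\bar s)=1$ and $r(s_0)=r_0$. Let $S$ be the first time at which $N(s)\ge r(s)$. If $S=\infty$, the BH procedure rejects nothing. Otherwise it rejects the hypotheses alive at $S$, and $R=N(S)=r(S)$ and $\ell\le S\le\bar s$.

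Following Wei [22], define the even convex functions

$$M_s(z)=\frac{e^s}{n}\sum_{j=1}^n\{\psi(|z_j|)-s\}_+,\qquad M^*(z)=\sup_{s\ge0}M_s(z).$$

Note that $EM_s(Z)=1$. The next result is Theorem 2.1 of [22] restricted to a convex set, and the proof is Wei's.

RESULT A.1. *For a closed symmetric convex set $\mathcal K$, $s'\ge0$ and $\lambda>0$,*

$$\lambda\Pr\Big\{Z\in\mathcal K,\ \sup_{s\ge s'}M_s(Z)>\lambda\Big\}\le E\{M_{s'}(Z);Z\in\mathcal K\}.$$

*In particular $\Pr\{M^*(Z)>\lambda\}\le1/\lambda$. The last bound also holds for $W=Z-Z_i\Sigma_{\cdot i}$.*

PROOF. Marginals of log-concave functions are log-concave [11]. Hence $\Pr(Z\in\mathcal K\mid Z_j=x)$ is even and log-concave, and so nonincreasing in $|x|$. Since $\psi(|Z_j|)$ is standard exponential,

$$E\{M_s(Z);Z\in\mathcal K\}=\frac1n\sum_j\int_0^\infty we^{-w}\Pr(Z\in\mathcal K\mid Z_j=t_{s+w})\,dw$$

is nonincreasing in $s$. On a finite grid starting at $s'$, stop $M_s$ when it first exceeds $\lambda$. The event that $Z\in\mathcal K$ and stopping has not yet occurred is symmetric and convex. So every increment of the stopped process has nonpositive mean on $\{Z\in\mathcal K\}$. Apply Markov's inequality and refine the grid. Finally, $\Pr(W\in\mathcal K)=\Pr(Z\in\mathcal K\mid Z_i=0)\ge\Pr(Z\in\mathcal K)$, which we apply to $\mathcal K=\{M^*\le\lambda\}$. $\square$

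For a null $i$, let $\sigma=\operatorname{sign}Z_i$, take $W$ as above, and define

$$Z(v)=W+\sigma t_v\Sigma_{\cdot i},\qquad X(v)=\theta+Z(v).$$

The observed vector corresponds to $v=\psi(|Z_i|)$, which is standard exponential and independent of $(\theta,W,\sigma)$. For a random time $T$, write $T(v)$ for its value at $X(v)$. Then

$$E\Big\{\frac{V(T)}{r(T)}\,\Big|\,\theta\Big\}=\frac\alpha n\sum_{i:\theta_i=0}E\Big[\int_0^\infty e^{T(v)-v}I\{T(v)\le v\}\,dv\,\Big|\,\theta\Big],\tag{A.1}$$

where the ratio is zero if $T=\infty$. The identity remains true when the contribution of each $i$ is restricted to an event.

The next result is a continuous form of the telescoping argument of [3, 13], with a drift $\gamma$ allowed.

RESULT A.2. *For a bounded interval $J$ and $0\le\gamma\le1/2$,*

$$\int_Je^{T(v)-v}I\{T(v)\le v\}\,dv\le\frac1{1-\gamma}+\mathcal E,$$

*where*

$$\mathcal E=\int_0^\infty e^{-(1-\gamma)b}\int_{v,\,v+b\in J}I\{T(v)\le v,\ T(v+b)>v+\gamma b\}\,dv\,db.$$

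PROOF. The integrand on the left equals

$$\int_0^\infty(1-\gamma)e^{-(1-\gamma)b}\big[I\{T(v)\le v\}-I\{T(v)\le v-(1-\gamma)b\}\big]\,db.$$

Integrate over $v\in J$, replacing $v$ by $v+b$ in the second indicator. The unmatched part of $J$ has length at most $b$, and it contributes at most $1/(1-\gamma)$. $\square$

At $X(v)$, put

$$\sigma_j=\operatorname{sign}X_j(v),\qquad y_j=\sigma_jZ_j(v),\qquad \rho_j=\sigma_j\sigma\Sigma_{ij}.$$

Passing to $X(v+b)$ adds $\rho_j\Delta$ to $\sigma_jX_j$, where

$$b/(t_{v+b}+1)\le\Delta=t_{v+b}-t_v\le b/t_v.\tag{A.2}$$

RESULT A.3. *Let $T$ be a fixed time, or the first time $s$ at which $\{N(u):u\le s\}$ meets a given criterion. On $\{T<\infty\}$, condition on the noise, the set of nulls, the signs of the $X_j$, the set $A$ alive at $T$, and the values $X_j$ for $j\notin A$. Then $T$ is determined, and the nonnull $\theta_j$ with $j\in A$ are independent. Each has its original nonnull distribution conditioned on $\sigma_j\theta_j\ge t_T-y_j$.*

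PROOF. Let $T_A$ be the time computed with $|X_j|=\infty$ for $j\in A$. It depends only on the other coordinates. The alive set is $A$ exactly when $|X_j|\ge t_{T_A}$ for $j\in A$ and $|X_j|<t_{T_A}$ for $j\notin A$, and then $T=T_A$. Given the other coordinates, this is a product condition on independent variables. $\square$

**A.2. The nonnull statistics.** Let $h$ be the right derivative of $-\log\bar G$. By (2.1),

$$0\le h(z+d)\le h(z)+C_0d,\qquad z>z_0,\ d\ge0.\tag{A.3}$$

Hence $\bar G(z)\ge ce^{-C_1z^2/2}$ for $z\ge0$, with $C_1=C_0+1$. Put

$$a=\frac{C_1}{1+C_1},\qquad\kappa=\frac{1-\sqrt a}5,\qquad\kappa_1=\frac{\kappa^2}{4C_0}.$$

Let $\vartheta\sim G$ be independent of all normal variables, and define

$$\Psi(t)=\Pr(\vartheta+Z_1\ge t),\qquad \Psi^*(t)=\max_{0\le y\le t}e^{-y^2/2}\bar G(t-y).$$

Taking $y=at$, and using $\Psi(t)\ge\bar\Phi(y)\bar G(t-y)$, we find for large $t$ that

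$$ce^{-at^2/2}\le\Psi^*(t)\le Ct\Psi(t).\tag{A.4}$$

Write $\rho_-=\max(-\rho,0)$. Call a pair $(y,\rho)$ *typical at $t$* if

$$y<(1-3\kappa)t,\qquad h(t-y)\le(1-\kappa)t,\qquad\rho_-h(t-y)\le\sqrt t.\tag{A.5}$$

RESULT A.4. *Let $t$ be large and $Y\sim N(\rho x,1-\rho^2)$, where $x\ge t$ and $\rho x\le\kappa_1t$. Then*

$$\Pr\{\vartheta+Y\ge t,\ (Y,\rho)\text{ is not typical at }t\}\le e^{-ct}\Psi(t).$$

*For $\rho=0$, the factor $e^{-ct}$ can be replaced by $e^{-ct^2}$. For $\rho\le0$, we also have $\Pr(\vartheta+Y\ge t)\le Ct\Psi^*(t)\le Ct^2\Psi(t)$.*

PROOF. Put $\mu=\rho x$ and $f_\mu(y)=e^{-(y-\mu)_+^2/2}\bar G(t-y)$. For large $t$, $f_0\le\Psi^*(t)$ everywhere. We have $E\exp[\min\{(Y-\mu)_+,t\}^2/2]\le Ct$ and $\Pr(Y-\mu>t)\le e^{-t^2/2}$. So for any Borel set $B$,

$$E\{\bar G(t-Y);Y\in B\}\le Ct\sup_Bf_\mu+e^{-t^2/2}.$$

With (A.4), this proves the last assertion. It remains to bound $f_\mu(y)$ when (A.5) fails.

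If the first condition fails, then $y-\mu\ge(\sqrt a+\kappa)t$, so $f_\mu(y)\le e^{-ct^2}\Psi^*(t)$.

Suppose the first condition holds and the second fails. Put $d=\kappa t/(2C_0)$. By (A.3), $\log f_0$ has slope at least $\kappa t$ on $[y,y+d]$. Hence

$$f_\mu(y)\le e^{\mu_+t}f_0(y)\le e^{\kappa_1t^2-\kappa td}\Psi^*(t)=e^{-\kappa_1t^2}\Psi^*(t).$$

If only the third condition fails, then $\rho<-t^{-1/2}$, $\mu\le-\sqrt t$ and $h(t-y)>\sqrt t$. For $y\ge-\sqrt t/2$, this gives $f_\mu(y)\le e^{-t/8}f_0(y)$. For $y<-\sqrt t/2$, (A.3) shows that $h\ge\sqrt t/2$ on a subinterval of $[t,t-y]$ of length $\sqrt t/(2C_0)$. Thus $f_\mu(y)\le e^{-t/(4C_0)}\bar G(t)\le e^{-t/(4C_0)}\Psi^*(t)$. This last case does not occur when $\rho=0$. $\square$

Call a nonnull $j$ *typical at time $s'$* if $(y_j,\rho_j)$ is typical at $t=t_{s'}$. Suppose that such a $j$ is alive for $X(v)$ at a time $s\le v$ with $s'\le s\le s'+1$. To be alive at time $s+u$ for $X(v+b)$, it suffices that $\sigma_j\theta_j$ exceed $t_s-y_j$ by $\{u+(\rho_j)_-b\}/t$. Integrating the hazard rate with (A.3) and (A.5), under the conditioning of Result A.3, gives

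$$\Pr\{j\text{ is alive at }s+u\text{ for }X(v+b)\}\ge\exp\{-(1-\kappa)u-C(u+b)t^{-1/2}\}\tag{A.6}$$

whenever $u+b+1\le t$. For $b=0$, only the first two conditions of (A.5) are needed, and the bound applies directly to $X$.

Next define

$$m(s)=EN_1(s)/r(s)=2\alpha\pi_1e^s\Psi(t_s).$$

The function $\log\Psi(t)+t^2/2$ is convex, as in Remark 2.1(ii). It is negative at zero and, by (A.4), at least $ct^2$ for large $t$. Its derivative is therefore at least $ct$ for large $t$. If $\pi_1>0$, this gives

$$c\le(\log m)'(s)\le1,\qquad s\ge\ell-2.\tag{A.7}$$

Note that $m(\ell)\le1$. Let

$$v_*=\min[\bar s,\ \inf\{s\ge\ell:m(s)\ge s^6\}],\qquad q=v_*+\log v_*.$$

Then

$$m(s)\le\min\{s^7,\ q^7e^{-c(q-s)}\},\qquad\ell-2\le s\le q.\tag{A.8}$$

Times after $v_*$ can be ignored. This is where symmetry is essential.

RESULT A.5. $E(\mathrm{FDP};S>v_*)=o(\alpha)$.

PROOF. We may assume $v_*<\bar s$, so that $m(v_*)=v_*^6$ and $r(v_*)>1$. Let $t=t_{v_*}$, let $y$ attain $\Psi^*(t)$, and put $s'=\psi(y)$. By (A.4), $y\le t-1$, so $s'\le v_*-1$. By Result A.4,

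$$\bar\Phi(y)\bar G(t-y)\ge c\Psi^*(t)/t\ge c\Psi(t)/v_*.$$

Let $\mathcal K=\{z:M_{s'}(z)\le v_*^{-2}\}$. When $S$ is finite, $\mathrm{FDP}\le e\alpha M_{S-1}(Z)$. Result A.1 therefore gives

$$E(\mathrm{FDP};S>v_*,Z\in\mathcal K)\le\int_0^1\min\{1,e\alpha v_*^{-2}/x\}\,dx=o(\alpha).$$

By Markov's inequality, $e^{-3v_*}M_{s'+3v_*}(Z)\le v_*^{-2}/2$ except with probability $o(\alpha)$. If this holds and $Z\notin\mathcal K$, then

$$\#\{j:|Z_j|\ge y\}\ge\frac{ne^{-s'}}{3v_*}\big(M_{s'}-e^{-3v_*}M_{s'+3v_*}\big)\ge\frac{n\bar\Phi(y)}{3v_*^3}.$$

Given $Z$, these indices are alive at $v_*$ independently. By symmetry of $G$, each is alive with probability at least $\pi_1\bar G(t-y)$, whatever the sign of $Z_j$. The conditional mean of $N(v_*)$ is thus at least $cv_*^{-4}m(v_*)r(v_*)=cv_*^2r(v_*)$. By Chernoff's inequality, $N(v_*)\ge r(v_*)$, and hence $S\le v_*$, except with probability $e^{-cv_*^2}=o(\alpha)$. $\square$

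From now on, probabilities concerning $X(v)$ are conditional on $\theta_i=0$. Let $L(s)$ count the nonnulls that are alive at $s$ for $X(v)$ but not for $X(v+b)$. In the next result, $N(s)$ refers to $X(v)$.

RESULT A.6. *For $\ell-2\le s\le v\le q$ and $b>0$,*

$$E\{L(s)/r(s);\,N(s)\le2r(s)\}\le C(1+b)g(s),\tag{A.9}$$

*where $g(s)\le C\ell^{-1/4}$ and $\int_{\ell-2}^q(q-s)g(s)\,ds=o(1)$. Moreover,*

$$\int_0^q\Pr\{s_0<S(v)\le v<S(v+b)\}\,dv\le(1+b)\,o(1).\tag{A.10}$$

PROOF. Only indices with $\rho_j<0$ can be lost. By (A.6) with $u=0$, a typical one is lost with conditional probability at most $Cbt_s^{-1/2}$; this bound is trivial for $b>t_s-1$. By Result A.4, the alive nonnulls with $\rho_j<0$ have expected number at most $Ct_s^2m(s)r(s)$. The atypical ones among them have expected number at most $e^{-ct_s}m(s)r(s)$. This proves (A.9) with

$$g(s)=t_s^{-1/2}\min\{1,t_s^2m(s)\}+e^{-ct_s}m(s).$$

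The uniform bound on $g$ follows from (A.8). For the integral, split at $q-s=C\log q$ with $C$ large. By (A.8), the two parts are $O(q^{-1/4}\log^2q)$ and $O(1/q)$.

The event in (A.10) requires $s_0<v<\bar s$, an interval of length $\log r_0$. On this event some hypothesis is lost at the time $s=S(v)$, where $N(s)=r(s)$ is an integer below $r_0$. For each such integer, a nonnull is lost with probability at most $Cr_0(1+b)\ell^{-1/4}$, by (A.9). The expected number of alive nulls with $\rho_j<0$ is at most $n\bar\Phi(t_s)\le\alpha r_0$. The integral is therefore at most $C(1+b)r_0^2(\log r_0)\ell^{-1/4}$. $\square$

We fix a large constant $K$ depending only on $G$. The requirement on it appears in Section A.4.

**A.3. Proof of Theorem 2.1 when $\pi_1\ge\alpha^K$.** Here $m(\ell)\ge\alpha^{K+1}$, so (A.7) gives $q\le C\ell$. Choose a constant $B$ with $t_q+1\le Bt_{\ell-1}$. Fix $\gamma>0$ so small that $B^2\gamma\le\kappa_1$ and $4B^4\gamma\le1$.

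Apply (A.1) with $T=S$, restricted to $S\le v_*$. The part $v>q$ of each integral is at most $1/v_*$. To the rest apply Result A.2 with $J=[\ell,q]$. We shall show that $E\mathcal E=o(1)$. Together with Result A.5, this bounds the left side of (2.2) by $\{2\gamma+o(1)\}\alpha$, and $\gamma$ is arbitrarily small.

Values of $b$ outside $[\ell^{-2},\ell^{1/4}]$ contribute $o(1)$, because $q\le C\ell$. Outcomes with $S(v)>s_0$ contribute $o(1)$, by (A.10). We may thus suppose that $b$ is in this range, that $s=S(v)\le\min(v,s_0)$, and that $v<\bar s$.

Call $j$ *exceptional* at an integer time $k\in[\ell-1,v]$ if it is alive at $k$, has $\rho_j<B\gamma$, and is either null or atypical at $k$. For these indices $\rho_jt_v\le B^2\gamma t_k$. By Result A.4, their expected number divided by $r(k)$ is at most

$$\alpha e^{B^2\gamma t_k(t_k+1)}+m(k)e^{-ct_k}\le\alpha^{1/2}+C\ell^7e^{-c\sqrt\ell}.$$

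Use Markov's inequality and sum over $k$. Except with probability $o(1/\ell)$, at most $\ell^{-3}r(s)$ indices are exceptional at $\lfloor s\rfloor$. This event is determined by the conditioning in Result A.3, and we work on it.

Consider the other indices alive at $s$. We count how many are alive at $s+\gamma b$ for $X(v+b)$. Those with $\rho_j\ge B\gamma$ all are, since (A.2) gives

$$\rho_j\Delta\ge\gamma b/t_{\ell-1}\ge t_{s+\gamma b}-t_s.$$

The rest are typical nonnulls. By (A.6), they survive independently, each with probability at least $e^{-(1-\kappa/2)\gamma b}$. The number of survivors therefore has mean at least

$$(1-\ell^{-3})e^{\kappa\gamma b/2}\,r(s+\gamma b)\ge(1+\kappa\gamma b/4)\,r(s+\gamma b),$$

and its variance is at most its mean.

If $S(v+b)>v+\gamma b$, there are fewer than $r(s+\gamma b)$ survivors. Apply Chebyshev's inequality and $\min(1,x)\le x^{1/4}$. The conditional probability of this event is at most

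$$C_\gamma(1+b^{-1/2})e^{\gamma b/4}\max\{r_0,r(v)\}^{-1/4},$$

where $C_\gamma$ depends also on $\gamma$. The last factor has integral $(4+\log r_0)r_0^{-1/4}=o(1)$ over $v<\bar s$. The other factors are integrable against $e^{-(1-\gamma)b}\,db$. Hence $E\mathcal E=o(1)$. $\square$

**A.4. Proof of Theorem 2.1 when $\pi_1<\alpha^K$.** We compare the BH procedure with a smoothed procedure run at a random level. Fix a small $\eta>0$, and let $\lambda$ be uniform on $[1-\eta,1]$ and independent of everything else. For $s\ge1$ define the continuous function

$$A(s)=\frac1{\eta\,r(s)}\int_{s-\eta}^sN(u)\,du\ \ge\ \frac{N(s)}{r(s)}.$$

Let $T$ be the first time $s$ at which either $N(s)\ge r(s)$, or $s\le s_0$ and $A(s)\ge\lambda$. Put $D=V(T)/r(T)$. We have $\ell-1\le T\le S$, and $T=S$ if $T>s_0$.

If $T\le s_0$, then $A(T)=\lambda$ and the left derivative of $A$ at $T$ is nonnegative. The latter means that $N(T)\ge N(T-\eta)-\eta\lambda r(T)$. Since $N(T-\eta)\ge\lambda r(T)$,

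$$N(T)\ge(1-2\eta)\,r(T).\tag{A.11}$$

*Step 1: three events of high probability.* The first is $\Omega_1=\{M^*(Z)\le1/(\eta\alpha)\}$. By Result A.1, $\Pr(\Omega_1^c)\le\eta\alpha$.

In this step and the next, typicality is defined with $\rho_j=0$. For an integer $k\in[\ell-2,v_*]$, let $B_k=N_1(k)$ if $m(k)\le\alpha^3$. Otherwise let $B_k$ count the atypical nonnulls alive at $k$. Since $m(k)\le\alpha^{K+1}e^k$, the second case requires $k\ge(K-2)\ell$. Let $\Omega_2$ be the event that $B_k\le\alpha r(k)$ for all $k$. By (A.7), (A.8) and Result A.4,

$$\Pr(\Omega_2^c)\le\alpha^{-1}\Big(C\alpha^3+\sum_{k\ge(K-2)\ell}k^7e^{-ck}\Big).$$

We take $K$ large enough to make this $o(\alpha)$.

Call an index $i$ with $|Z_i|\ge t_s$ *aligned at $s$* if

$$\sum_{j:|Z_j|\ge t_s}\{\Sigma_{ij}\operatorname{sign}(Z_iZ_j)\}_+\ge r(s)/s.\tag{A.12}$$

Let $\Omega_3$ be the event that, for every $s\ge\ell-1$, fewer than $\eta r(s)$ indices with $|Z_i|\ge t_s$ fail to be aligned. We claim that $\Pr(\Omega_3^c)=o(\alpha)$.

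Write $Z_j=\langle a_j,\xi\rangle$ with unit vectors $a_j$ and a standard normal vector $\xi$. Suppose that the set $U$ of unaligned indices at some $s\ge\ell-1$ has $|U|\ge\eta r(s)$. The average of $\operatorname{sign}(Z_i)a_i$ over $U$ has squared norm at most $r(s)/(s|U|)\le1/(\eta s)$. Let $\|\xi'-\xi\|\le d=\ell\sqrt\eta/4$, and put $Z_j'=\langle a_j,\xi'\rangle$. By convexity, the average of $\psi(|Z_i'|)$ over $U$ is at least

$$s-(t_s+1)d/\sqrt{\eta s}\ge s-\ell/2.$$

Hence $M_{s-\ell/2-1}(Z')\ge\eta e^{\ell/2-1}>2$. So $\xi$ is at distance at least $d$ from the set where $M^*\le2$, which has probability at least $1/2$. By the Gaussian isoperimetric inequality [4], this has probability at most $e^{-d^2/2}=e^{-\eta\ell^2/32}=o(\alpha)$.

Define

$$\Omega=\Omega_1\cap\Omega_3\cap\{T\le v_*,\ B_{\lfloor T\rfloor}\le\alpha r(\lfloor T\rfloor)\}.$$

Given $\lambda$, this event is determined by the conditioning in Result A.3. By Result A.5,

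$$E(\mathrm{FDP};\Omega^c)\le\eta\alpha+o(\alpha).\tag{A.13}$$

*Step 2: comparison of the FDP with $D$.* We show that

$$E[\{\mathrm{FDP}-(1+C\sqrt\eta)D\}_+;\Omega]\le o(1)\,E(D;\Omega).\tag{A.14}$$

If $T>s_0$, then $\mathrm{FDP}=D$. If $D\ge1-\sqrt\eta$, then $\mathrm{FDP}\le1\le D/(1-\sqrt\eta)$. Suppose that neither holds and that $\Omega$ occurs, and write $r=r(T)\ge r_0$. By (A.11), the number of nonnulls alive at $T$ and typical at $\lfloor T\rfloor$ is at least

$$(1-D-3\eta)r\ge(1-3\sqrt\eta)(1-D)r.$$

Choose $u_0$ with $(1-4\sqrt\eta)\sqrt\eta\,e^{\kappa u_0/2}=1$. By Result A.3 and (A.6), the remaining lifetimes of these nonnulls are conditionally independent. Up to time $u_0$, they stochastically dominate exponential variables of rate $1-\kappa/2$.

The Dvoretzky–Kiefer–Wolfowitz inequality [10] states that the empirical distribution function of $\nu$ i.i.d. variables has uniform error above $\delta$ with probability at most $2e^{-2\nu\delta^2}$. Take $\delta=\eta e^{-u_0}$. For some $c_\eta>0$, except with conditional probability $2e^{-c_\eta r}$,

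$$\frac{N_1(T+u)}{r(T+u)}\ge(1-4\sqrt\eta)(1-D)e^{\kappa u/2},\qquad0\le u\le u_0.\tag{A.15}$$

When (A.15) holds, $u=S-T$ is at most $u_0$, and we have the two bounds

$$\mathrm{FDP}\le1-(1-4\sqrt\eta)(1-D)e^{\kappa u/2},\qquad \mathrm{FDP}\le e^uD.$$

If $(1-4\sqrt\eta)e^{\kappa u/2}\ge1$, the first gives $\mathrm{FDP}\le D$. Otherwise $u\le C\sqrt\eta$, and the second gives $\mathrm{FDP}\le(1+C\sqrt\eta)D$. When (A.15) fails, use $\mathrm{FDP}\le V(T)=rD$. Since $\sup_{r\ge r_0}2re^{-c_\eta r}=o(1)$, (A.14) follows.

*Step 3: restriction to a short interval.* Call $T$ *early* if $T\le s_0$ and $m(T)\le\alpha^3$. Define $D'$ like $D$, except that only aligned nulls are counted when $T$ is early. If $T$ is early and $\Omega$ occurs, then $N_1(T)\le e\alpha r(T)$. So $D\ge1-3\eta$ by (A.11), while $D'\ge D-\eta$. Thus

$$D\le(1+C\eta)D'\qquad\text{on }\Omega.\tag{A.16}$$

Apply (A.1) to $D'I(\Omega)$, and fix a null $i$ and $(W,\sigma)$. The part $v>q$ of the integral is again at most $1/v_*$. Consider a value $v\le q$ that contributes. If $T(v)$ is not early, (A.8) and the definition of $s_0$ give

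$$v\ge T(v)\ge p:=\max\{\ell-1,\ q-C(\ell+\log q)\}.$$

Note that $q/p\le C$.

If $T(v)$ is early, then $v\ge v_1$. Here $v_1$ is the infimum of those $v$ for which $i$ is aligned for $Z(v)$ at some $s\in[\ell-1,v]$. For any such $v$ and $s$, and any $v'>v$, (A.12) gives

$$\alpha M_s\{Z(v')\}\ge t_s(t_{v'}-t_v)/s\ge(t_{v'}-t_v)/t_v.$$

So $Z(v')$ can satisfy the condition in $\Omega_1$ only if $t_{v'}\le(1+1/\eta)t_{v_1}$. This implies $v'\le v_2:=2(1+1/\eta)^2v_1$.

All contributing values $v\le q$ therefore lie in

$$J=[\min(p,v_1),\ \min(q,v_2)].$$

This interval depends only on $(W,\sigma)$, and it is contained in $[v_1,v_2]$ or in $[p,q]$. Hence $\int_Jdv/v\le C_\eta$, a constant depending only on $G$ and $\eta$.

*Step 4: the error term.* Apply Result A.2 on $J$ with $\gamma=0$. We show that $E\mathcal E=o(1)$. Outcomes with $T(v)>s_0$ are covered by (A.10), because then $T(v)=S(v)$ and $T(v+b)\le S(v+b)$.

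For the other outcomes, let $F$ and $F'$ be the maxima of $A$ over $s\le\min(v,s_0)$, computed from $X(v)$ and $X(v+b)$ respectively. We must have $F'<\lambda\le F$. This requires $F\ge1-\eta$, and its probability over $\lambda$ is at most $\eta^{-1}\{\min(1,F)-F'\}_+$.

Let $s$ be the first time at which $A$, computed from $X(v)$, equals $\min(1,F)$. Then $s\ge\ell-1$ and $N(s-\eta)\le r(s-\eta)\le2r(s)$. It suffices to bound the decrease of $A(s)$ on passing to $X(v+b)$.

The decrease due to nonnulls is at most

$$\frac2\eta\int_{\ell-2}^v\frac{L(u)}{r(u)}I\{N(u)\le2r(u)\}\,du.$$

By Result A.6, its expectation has integral $(1+b)\,o(1)$ over $v\le q$.

A null $j$ contributes $\min[1,\{\psi(|Z_j(v)|)-s+\eta\}_+/\eta]$ to $r(s)A(s)$. This can decrease only if $j$ is alive at $s-\eta$ and $\rho_j<0$. With $t=t_{s-\eta}$, the decrease is at most $2t|\rho_j|\Delta/\eta$. For such $j$ we have $|W_j|=|Z_j(v)|+|\rho_j|t_v$, so $\psi(|W_j|)\ge s-\eta+t|\rho_j|t_v$. Thus, for every $w\ge0$,

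$$t|\rho_j|t_v\le w+\{\psi(|W_j|)-(s-\eta+w)\}_+.$$

Sum over these at most $2r(s)$ indices, and use $\Delta/t_v\le b/v$. The decrease of $A(s)$ due to nulls is at most

$$\frac{4b}{\eta v}\,\chi\{\alpha M^*(W)\},\qquad\text{where }\chi(x)=\inf_{w\ge0}(w+e^{-w}x).$$

Here $\chi(x)=x$ for $x\le1$ and $\chi(x)=1+\log x$ for $x>1$. By Result A.1, $E\chi\{\alpha M^*(W)\}\le\alpha(\ell+2)$. Since $\int_Jdv/v\le C_\eta$, we conclude that $E\mathcal E=o(1)$.

Steps 3 and 4 show that

$$E\big[E\{D'I(\Omega)\mid\theta\}-\alpha n_0/n\big]_+=o(\alpha).$$

With (A.13), (A.14) and (A.16), the left side of (2.2) is at most $\{C\sqrt\eta+o(1)\}\alpha$. Since $\eta$ is arbitrarily small, Theorem 2.1 is proved. $\square$

**A.5. Proof of Theorem 3.1.** If there are no nonnulls, Theorem 2.1 applies with $\pi_0=1$. Otherwise we follow Section A.4, after replacing the inputs from Section A.2. All constants are now independent of the densities.

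By (3.1), for either sign and all $z$ and $d\ge0$,

$$\Pr(\pm\theta_j\ge z+d)\ge e^{-\ell^{1/4}d}\Pr(\pm\theta_j\ge z).\tag{A.17}$$

So (A.6) holds with $\kappa=1$ for every nonnull, and we call all of them typical. Define

$$m(s,z)=r(s)^{-1}\sum_{j\text{ nonnull}}\Pr(|\theta_j+z_j|\ge t_s).$$

By (A.17), $\log m$ has slope between $1/2$ and $1$ in $s\ge\ell-2$. It is also $\ell^{1/4}$-Lipschitz in $z$ for the maximum norm. Let $v_*(z)>\ell$ solve $m(s,z)=\ell^2$. This function is $2\ell^{1/4}$-Lipschitz.

Given $Z$, Chernoff's inequality shows that $\Pr\{v_*(Z)<S<\infty\}\le e^{-\ell^2/8}$. This replaces Result A.5. Steps 1 and 2 now apply with $m(s,Z)$ and $v_*(Z)$ in place of $m(s)$ and $v_*$. Here $B_k=0$ when $m(k,Z)>\alpha^3$, and $\Pr(\Omega_2^c)\le C\alpha^2$. We use $m(T,Z)$ in the definition of an early time.

For Step 3, note that $w(v)=v-v_*\{Z(v)\}$ has slope at least $1/2$ for $v\ge\ell-1$. Let $q$ be the smaller of $\bar s+\log\ell$ and the solution of $w(v)=\log\ell$. It depends only on $(W,\sigma)$. The part $v>q$ of the integral in (A.1) is at most $2/\ell$. If $T(v)\le v$ is not early, then $v>s_0$ or $w(v)\ge-8\ell$. We may therefore take $p=\max(\ell-1,q-17\ell)$, and the rest of Step 3 is unchanged.

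For Step 4, the slope bounds give $m\{s,Z(v)\}\le\ell^3e^{-(q-s)/4}$ for $\ell-2\le s\le v$ and $\ell-1\le v\le q$. By (A.17), each alive nonnull is lost with conditional probability at most $Cb\ell^{-1/4}$. So (A.9) holds conditionally on $(W,\sigma)$, with

$$g(s)=\ell^{-1/4}\min\{1,\ell^3e^{-(q-s)/4}\}.$$

We have $g\le\ell^{-1/4}$ and $\int_{\ell-2}^q(q-s)g(s)\,ds\le C\ell^{-1/4}\log^2\ell$. The proof of (A.10) and Step 4 use no other property of the nonnulls. $\square$

**A.6. Proof of Theorem 4.1.** We condition on the common factor, as in [5, 6, 9]. Write $Z_j=Y+\epsilon_j$, with $Y$ and the $\epsilon_j$ independent $N(0,1/2)$. Given $Y=y$, the proportion of statistics with $|X_j|\ge t$ converges uniformly in $t$ as $n\to\infty$. Its limit is

$$F_y(t)=\pi_1\Pr(\vartheta+\epsilon_1\ge t-y)+F_y^\circ(t),\qquad0\le F_y^\circ(t)\le\Pr(|y+\epsilon_1|\ge t).$$

Fix a sign $\sigma$ and a constant $B$. Define $x$ by $x^2\{1/2-(1-\sigma/2)^2/11\}=\ell$, and let $y=\sigma(x/2+w)$ with $|w|\le B$. For $0\le t\le x+B+1$,

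$$\frac{\alpha F_y^\circ(t)}{2\bar\Phi(t)}=O(\alpha xe^{y^2})=o(1),$$

because $y^2=x^2/4+O(x)$ and $\ell\ge13x^2/44$.

The probability $\Pr(\vartheta+\epsilon_1\ge z)$ is at most $2\bar\Phi(z/\sqrt{5.5})$, and is asymptotic to it as $z\to\infty$. Put

$$Q(t)=t^2/2-(t-y)_+^2/11-\ell.$$

The logarithm of $\alpha\pi_1\Pr(\vartheta+\epsilon_1\ge t-y)/\{2\bar\Phi(t)\}$ is at most $Q(t)+O(\log x)$ on the above range of $t$. It equals $Q(t)+O(1)$ when $t-x$ is bounded. The function $Q$ is convex, $Q(0)\le-\ell$, and for bounded $d$,

$$Q(x+d)=c_\sigma x(d-\beta_\sigma w)+O(1),$$

where $(c_+,\beta_+)=(10/11,-1/10)$ and $(c_-,\beta_-)=(8/11,3/8)$.

Fix $\delta\in(0,1)$. For small $\alpha$, the ratio $\alpha F_y(t)/\{2\bar\Phi(t)\}$ is below $1/2$ on $[0,x+\beta_\sigma w-\delta]$ and above $2$ at $x+\beta_\sigma w+\delta$. Hence, for large $n$, the BH cutoff $t$ lies within $\delta$ of $x+\beta_\sigma w$. The lower limit of the FDP is at least the infimum over these $t$ of

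$$\alpha\pi_0\Pr\{\sigma(y+\epsilon_1)\ge t\}/\{2\bar\Phi(t)\}.$$

Multiply this by the density of $Y$ at $y$. The product is $\alpha\pi_0/2$ times the conditional density of $Y$ given $Z_1\ge t$, evaluated at $x/2+w$. Given $Z_1=z$, $Y$ is $N(z/2,1/4)$. Given $Z_1\ge t$, the excess $Z_1-t$ tends to zero in probability. With $\phi$ the standard normal density, the conditional density is therefore $2\phi\{2w-(t-x)\}+o(1)$.

Apply Fatou's lemma, and then let $\delta\to0$ and $B\to\infty$. The sign $\sigma$ contributes at least

$$\pi_0\int\phi\{(2-\beta_\sigma)w\}\,dw=\frac{\pi_0}{2-\beta_\sigma}$$

to the lower limit of $\mathrm{FDR}/\alpha$. The two signs together give $\pi_0(10/21+8/13)=298\pi_0/273$. $\square$
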